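\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb}
\usepackage{amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\eq}{\mathsf{eq}}
\newcommand{\cmp}{\mathsf{cmp}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\lab}{\mathsf{lab}}
\newcommand{\ball}{\mathsf{Ball}}
\newcommand{\blk}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\polylog}{\operatorname{polylog}}

\title{Two-Dimensional Parameterized Matching in Linear Time\\
and Order-Preserving Matching in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Parameterized matching (p-matching) and order-preserving matching (op-matching) are two generalizations of pattern matching.
Two arrays of the same shape p-match if a bijective renaming of characters turns one into the other, and they op-match if this renaming is increasing.
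Given an $n \times n$ text and an $m \times m$ pattern, the two-dimensional problems ask for all subarrays of the text that match the pattern.
For p-matching, the best known deterministic bounds are $O(n^2 \lg^2 m)$ and $O(n^2 + m^{2.5} \polylog m)$ [Cole et al., ACM Trans.\ Algorithms, 2014].
For op-matching, the best known bound is $O(n^2 m)$, and improving it was left open in [Jargalsaikhan et al., 2017].
In this paper, we solve two-dimensional p-matching over a polynomially bounded integer alphabet in $O(n^2)$ time, which is optimal,
and two-dimensional op-matching in $O(n^2 \lg^4 m)$ time.
Both algorithms are deterministic and also handle rectangular texts and patterns.
Both bounds include all preprocessing.
\end{abstract}

\section{Introduction}\label{sec:intro}
A two-dimensional string is a rectangular array of characters, such as the pixels of an image.
The exact occurrences of an $m \times m$ pattern in an $n \times n$ text can be found in $O(n^2)$ time~\cite{ABF94,GP96}.
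An image, however, may reappear with another color map or with a monotone change of brightness, and then only the relations between its pixels are preserved.
\emph{Parameterized matching} (\emph{p-matching})~\cite{Baker96} asks that equal characters stay equal and distinct characters stay distinct.
\emph{Order-preserving matching} (\emph{op-matching})~\cite{Kim14,Kubica13} asks that every comparison between two characters keep its outcome.
In one dimension, both problems take linear time over polynomially bounded integer alphabets.

In two dimensions, p-matching was first studied by Amir et al.~\cite{AACLP03}, whose results include a Monte Carlo algorithm with $O(n^2 \lg n)$ time.
The fastest deterministic algorithms, presented by Cole et al.~\cite{CHLT14} following~\cite{AACLP03,HLT05},
take $O(n^2 \lg^2 m)$ time and $O(n^2 + m^{2.5} \polylog m)$ time.
Neither bound is linear for large patterns, and to our knowledge no linear-time algorithm has been found since.
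Two-dimensional op-matching was introduced by Jargalsaikhan et al.~\cite{JDYS17}.
They obtained $O(n^2 m)$ time, which is also the cost of running a one-dimensional algorithm on every strip of $m$ columns,
and asked for a faster algorithm.

The one-dimensional algorithms encode each character by a reference to earlier characters.
Such a reference becomes invalid when it leaves the window under consideration, and in two dimensions it can leave through several sides.
Nagashita and I~\cite{NI22} met a related obstacle when they designed an FM-index for palindrome pattern matching.
They overcame it by recording at each position the \emph{shortest} non-trivial palindrome ending there instead of the longest.
Such an entry is determined by the characters it covers, and so it survives any move of the boundary that does not cut into them.
Their paper deals with indexing one-dimensional strings.

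In this paper, we use entries with a similar stability in two dimensions.
We cover each relation between two cells by a box that is only slightly larger than necessary,
and record an entry that depends only on the content of the box.
We then group the boxes by their \emph{slack}, that is, by how far they can move inside the pattern.
The entries of one group form an array that is compared by plain equality, and these arrays have $O(m^2)$ entries in total.
This gives two encodings, the \emph{link encoding} for p-matching and the \emph{frame encoding} for op-matching.
For a text of $N$ cells and a pattern of $M$ cells, we obtain deterministic algorithms that run
in $O(N)$ time for p-matching (Theorem~\ref{theo:p}) and in $O(N \lg^4 M)$ time for op-matching (Theorem~\ref{theo:op}).

\subsection{Related work}
The work closest to our p-matching algorithm is~\cite{AACLP03,HLT05,CHLT14}.
From it we take the idea of linking equal characters within regions of geometrically varying size,
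and the plan of scanning the text by duels, predecessors in strips, and counts of distinct characters (for such counts see also~\cite{ACD02}).
The superlinear term in~\cite{HLT05,CHLT14} is the cost of computing witnesses for the shifts of the pattern.
What is new here is a weaker kind of witness table, which the link encoding yields in linear time and which still suffices for scanning the text.

Duels are due to Vishkin~\cite{Vishkin85} and were brought to two dimensions by Amir, Benson and Farach~\cite{ABF94}.
Our op-matching algorithm adapts Vishkin's deterministic sampling~\cite{Vishkin91}.
It also uses lattices, pairs of periods in different quadrants, and defects,
which come from the theory of two-dimensional periodicity~\cite{AB98,GP96}; see~\cite{EGGS24} for a recent use in approximate matching.
The additional difficulty in our setting is that a single entry of the frame encoding can depend on $\Theta(M)$ characters, so the encoding cannot be written down.

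\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
We write $[i..j]$ for the set of integers from $i$ to $j$.
A \emph{cell} is a point $p = (p_1,p_2) \in \Z^2$ with row $p_1$ and column $p_2$, and a \emph{rectangle} is a product of two intervals.
Sums and differences of sets are taken elementwise.
The lexicographic (row-major) order on $\Z^2$ is denoted by $\prec$; it is invariant under translation.

The text $T$ has domain $\dom(T) = [0..n_1-1] \times [0..n_2-1]$ and the pattern $P$ has domain $\dom(P) = [0..m_1-1] \times [0..m_2-1]$, where $m_i \le n_i$.
Let $N = n_1 n_2$ and $M = m_1 m_2 \ge 2$.
We work on a word RAM with words of $\Theta(\lg N)$ bits, and characters are integers bounded by a polynomial in $N$.
For an array $X$, let $\cmp_X(p,q) \in \{-1,0,1\}$ be the sign of $X[p] - X[q]$, and let $\eq_X(p,q)$ be the truth value of $X[p] = X[q]$.
To \emph{sort} cells of $X$ means to order them by their characters, breaking ties by $\prec$.

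A \emph{position} is a cell $c$ whose \emph{window} $W_c = c + \dom(P)$ is contained in $\dom(T)$.
It is a \emph{p-occurrence} if $\eq_T(c+p,c+q) = \eq_P(p,q)$ for all $p,q \in \dom(P)$,
and an \emph{op-occurrence} if the same holds with $\cmp$ in place of $\eq$.
For example, the three arrays
\[
  \begin{pmatrix} 1&4&4\\ 2&1&3 \end{pmatrix}, \qquad
  \begin{pmatrix} 2&9&9\\ 5&2&7 \end{pmatrix}, \qquad
  \begin{pmatrix} 7&1&1\\ 3&7&5 \end{pmatrix}
\]
p-match one another, but only the first two op-match.

\subsection{Toolbox}
We use radix sort and two-dimensional prefix sums freely.
Given $k$ rectangles in a grid of $K$ cells, prefix sums count the rectangles covering each cell in $O(K+k)$ total time.
They also count the marked cells in any rectangle in $O(1)$ time after $O(K)$-time preprocessing.
In addition we need the following results.

\begin{theorem}[\cite{KSB06,BF00}]\label{theo:lce}
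  A string of length $K$ over $[1..K^{O(1)}]$ can be preprocessed in $O(K)$ time so that
  the length of the longest common prefix of any two suffixes (an LCE query) is returned in $O(1)$ time.
\end{theorem}

\begin{theorem}[\cite{ML84}]\label{theo:z}
  For two sequences of length $K$, the longest common prefixes of the first with all suffixes of the second
  can be computed with $O(K)$ time and $O(K)$ equality tests between elements.
\end{theorem}

\begin{theorem}[\cite{GT85}]\label{theo:uf}
  Starting from the set $[1..K]$, any sequence of $k$ deletions, predecessor queries and successor queries can be processed in $O(K+k)$ time.
\end{theorem}

\begin{theorem}[\cite{YA10}]\label{theo:rmq}
  A two-dimensional array of $K$ numbers can be preprocessed in $O(K)$ time so that
  a cell of minimum value in any rectangle is returned in $O(1)$ time.
\end{theorem}

\begin{theorem}[Steinitz lemma~\cite{GS80}]\label{theo:steinitz}
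  For any norm on $\mathbb{R}^2$, a finite sequence of vectors of norm at most $r$ that sums to zero
  can be reordered so that every partial sum has norm at most $2r$.
\end{theorem}

\subsection{Duels}\label{sec:duels}
For a shift $s \in \Z^2$, let $O_s = \dom(P) \cap (\dom(P) - s)$.
A \emph{witness} for $s$ is a pair $p,q \in O_s$ with $\eq_P(p,q) \ne \eq_P(p+s,q+s)$.
In that case $(p+s,q+s)$ is a witness for $-s$.
Given a witness, two positions $c$ and $c' = c+s$ cannot both be p-occurrences,
because they require different values of $\eq_T(c'+p,c'+q)$.
A \emph{duel} reads this value and eliminates the position that it contradicts, in $O(1)$ time.

\section{Encodings for two-dimensional matching}\label{sec:enc}
We begin by grouping the possible distances along one axis.
For $m \ge 1$, partition $[0..m-1]$ from left to right into intervals, called the \emph{bands} of $m$,
so that the band starting at $a$ ends at $b = a + \lfloor (m-a)/4 \rfloor$.
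The \emph{slack} of the band $[a..b]$ is $m-b$.
Table~\ref{tbl:bands} gives an example.

\begin{table}[t]
  \caption{The bands of $m = 16$ and their slacks.}
  \label{tbl:bands}
  \centering
  \begin{tabular}{rccccccc}
    band  & $[0..4]$ & $[5..7]$ & $[8..10]$ & $[11..12]$ & $\{13\}$ & $\{14\}$ & $\{15\}$ \\
    slack & 12 & 9 & 6 & 4 & 3 & 2 & 1
  \end{tabular}
\end{table}

\begin{lemma}\label{lem:bands}
  There are $O(1+\lg m)$ bands. The values $m-a$ over all bands $[a..b]$ sum to at most $4m$, and hence so do the slacks.
  Every band satisfies $b-a \le m/4$ and $b-a+1 \le m-b$.
\end{lemma}
\begin{proof}
  Let $\ell = m-a \ge 1$. For the next band this value is $\ell - \lfloor \ell/4 \rfloor - 1 < 3\ell/4$, which gives the count and the sum.
  The inequalities read $\lfloor \ell/4 \rfloor \le m/4$ and $2\lfloor \ell/4 \rfloor + 1 \le \ell$.
\end{proof}

The bands are narrow enough that a segment can be stretched to the largest length in its band while keeping one of its ends.

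\begin{lemma}\label{lem:fit}
  Let $d$ belong to the band $[a..b]$ of $m$, and let $H$ be an interval that contains $x$ and $x+d$ and has $|H| \ge m - (m-d)/2$.
  Then $x+b \in H$ or $x+d-b \in H$.
\end{lemma}
\begin{proof}
  We have $b-d \le (m-a)/4 - (d-a) \le (m-d)/4$.
  If the claim fails, then $H$ lies strictly between $x+d-b$ and $x+b$.
  Thus $|H| < d + 2(b-d) \le m - (m-d)/2$, a contradiction.
\end{proof}

\subsection{The link encoding}
A \emph{signed band} is a set $J = [a..b]$ or $J = [-b..-a]$, where $[a..b]$ is a band of $m_2$.
We say that $J$ \emph{fits} at a column $j \in [0..m_2-1]$, and at every cell of $P$ in that column, if $j + J \subseteq [0..m_2-1]$.
These columns form an interval of length $m_2-b$.
If $J$ fits at $p$, let $\nxt_J(p)$ be the $\prec$-smallest offset $\delta \succ (0,0)$ such that
\[
  \delta_2 \in J, \qquad p+\delta \in \dom(P), \qquad P[p+\delta] = P[p].
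\]
If there is none, let $\nxt_J(p) = \infty$, which is larger than every offset.
For finite $\delta = \nxt_J(p)$ we call $(p,\delta)$ a \emph{forward $J$-link}.
\emph{Backward $J$-links} are defined in the same way with $\prec$ reversed, and every statement on forward links has a symmetric version for them.

A link is the shortest repetition of $P[p]$ within its columns, so it does not depend on the rows beyond its end.
We use this stability in the following form.

\begin{lemma}\label{lem:stable}
  Let $J$ fit at $p$ and $p'$, and let $\delta = \nxt_J(p)$ be finite with $p'+\delta \in \dom(P)$.
  If $\nxt_J(p') \ne \delta$, then $(p,p+\gamma)$ is a witness for $p'-p$, where $\gamma$ is the smaller of $\delta$ and $\nxt_J(p')$.
\end{lemma}
\begin{proof}
  Since $0 \le \gamma_1 \le \delta_1$ and $\gamma_2 \in J$, both $p+\gamma$ and $p'+\gamma$ are in $\dom(P)$.
  By the minimality in the definition of $\nxt_J$, exactly one of $P[p] = P[p+\gamma]$ and $P[p'] = P[p'+\gamma]$ holds.
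\end{proof}

The \emph{top anchor} of a link $(p,\delta)$ is the cell $(\min(p_1,p_1+\delta_1),p_2)$,
and its \emph{bottom anchor} is $(\max(p_1,p_1+\delta_1),p_2)$.
Either anchor, together with $\delta$, determines $p$.
For every band $I = [a..b]$ of $m_1$, every signed band $J$ and each of the two directions, we define two \emph{link arrays}.
Their columns are those at which $J$ fits.
The top array has the rows $[0..m_1-1-b]$, and the bottom array has the rows $[b..m_1-1]$.
The entry at a cell $z$ of the top (resp.\ bottom) array is the set of offsets $\delta$ of all $J$-links in the given direction
that have $|\delta_1| \in I$ and top (resp.\ bottom) anchor $z$.
The \emph{link encoding} of $P$ is the collection of all link arrays.

A link array \emph{has period} $s$ if its entries at $z$ and $z+s$ are equal whenever both exist.
We say that a pair of cells $(p,q)$ \emph{tolerates} $s$ if
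\[
  |s_i| \le (m_i - |p_i-q_i|)/4 \qquad (i = 1,2).
\]
A shift $s$ is a \emph{weak period} of $P$ if no witness for $s$ tolerates $s$.
In that case $-s$ is a weak period as well.
The next two lemmas show that the link encoding either gives a witness or certifies a weak period.

\begin{lemma}\label{lem:to_witness}
  Given cells $z$ and $z+s$ of a link array and an offset $\delta$ that belongs to exactly one of their entries,
  a witness for $s$ can be obtained from the links in $O(1)$ time.
\end{lemma}
\begin{proof}
  By symmetry, assume that the array holds forward links and that $\delta$ belongs to the entry at $z$.
  Let $(p,\delta)$ be the corresponding link and $p' = p+s$.
  Since $z+s$ is a cell of the array, the rows of $p'$ and $p'+\delta$ lie in $[0..m_1-1]$, and $J$ fits at $p'$.
  Since $\delta$ is missing at $z+s$, we have $\nxt_J(p') \ne \delta$.
  Now Lemma~\ref{lem:stable} applies.
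\end{proof}

\begin{lemma}\label{lem:weak}
  If every link array has period $s$, then $s$ is a weak period of $P$.
\end{lemma}
\begin{proof}
  We may assume $|s_i| \le m_i/4$ for both $i$, as otherwise no pair tolerates $s$.
  Write $O_s = H_1 \times H_2$, where $|H_i| = m_i - |s_i|$.
  We claim that $P[p] = P[q]$ implies $P[p+s] = P[q+s]$ for all $p \preceq q$ in $O_s$ with
  \begin{equation}\label{eq:half}
    |s_i| \le (m_i - |p_i-q_i|)/2 \qquad (i = 1,2).
  \end{equation}
  The lemma follows by applying the claim to $s$ and to $-s$.

  We use induction on the number of cells of $P$ from $p$ to $q$ in the order $\prec$.
  The case $p = q$ is trivial, so let $p \prec q$, and let $J$ be a signed band containing $q_2-p_2$.
  Lemma~\ref{lem:fit} for $H_2$ gives $p_2 + J \subseteq H_2$ or $q_2 - J \subseteq H_2$.

  Suppose that $p_2 + J \subseteq H_2$.
  Then $J$ fits at $p$ and at $p+s$.
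  The offset $\delta = \nxt_J(p)$ is at most $q-p$, so the cell $r = p+\delta$ satisfies $p \prec r \preceq q$ and lies in $O_s$.
  Let $[a..b]$ be the band of $m_1$ containing $\delta_1$.
  As $\delta_1 \le q_1-p_1$, Lemma~\ref{lem:fit} for $H_1$ gives $p_1+b \in H_1$ or $r_1-b \in H_1$.
  In the former case, the top anchor $z$ of $(p,\delta)$ and its translate $z+s$ are both cells of the top array.
  In the latter case, the same holds for the bottom anchor and the bottom array.
  The period $s$ now gives $\nxt_J(p+s) = \delta$, and so $P[p+s] = P[r+s]$.

  The pair $(r,q)$ satisfies~\eqref{eq:half} for $i=1$ because $p_1 \le r_1 \le q_1$.
  It does so for $i=2$ because $r_2,q_2 \in p_2+J$, which implies $(m_2 - |r_2-q_2|)/2 \ge 3m_2/8 \ge |s_2|$.
  Since $P[r] = P[q]$, induction gives $P[r+s] = P[q+s]$.

  If $q_2 - J \subseteq H_2$, the symmetric argument applies to the backward $(-J)$-link of $q$.
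\end{proof}

\subsection{The frame encoding}
For a band $I = [a..b]$, let $\widehat{I} = [0..b-a] \cup [a..b]$.
For a band $I$ of $m_1$ and a band $J$ of $m_2$, we call $F = \widehat{I} \times \widehat{J}$ a \emph{frame}.
It is a union of four rectangles of size $|I| \times |J|$, which may coincide.
Let $u$ and $v$ be the slacks of $I$ and $J$.
Then
\[
  D = \{ z : z + F \subseteq \dom(P) \}
\]
is a $u \times v$ rectangle.
By Lemma~\ref{lem:bands}, we have $|I| \le u$ and $|J| \le v$, there are $O(\lg^2 M)$ frames, and their values $uv$ sum to at most $16M$.

If $z+F$ lies in the domain of an array $X$, the \emph{label} $\lab_X(z)$ is the function $(f,f') \mapsto \cmp_X(z+f,z+f')$ on $F \times F$.
The \emph{frame encoding} consists of the arrays of labels for all frames.
A position $c$ is an \emph{$F$-occurrence} if $\lab_T(c+z) = \lab_P(z)$ for all $z \in D$.

\begin{lemma}\label{lem:frames}
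  A position is an op-occurrence iff it is an $F$-occurrence for every frame $F$.
\end{lemma}
\begin{proof}
  It suffices to show that any two cells of $P$ lie in a translate of a frame that is contained in $\dom(P)$.
  We treat each axis separately.
  Let the two coordinates be $x$ and $x+d$ with $d$ in the band $I = [a..b]$ of $m_i$.
  By Lemma~\ref{lem:fit}, $[t..t+b] \subseteq [0..m_i-1]$ holds for $t = x$ or for $t = x+d-b$.
  Relative to $t$, the coordinates are $0$ and $d$ in the first case, and $b-d$ and $b$ in the second.
  All of these belong to $\widehat{I}$.
\end{proof}

\section{Computational results for the two encodings}\label{sec:comp}

\subsection{Links and witnesses}
Our computations of links, in both the pattern and the text, rest on the following lemma.

\begin{lemma}\label{lem:strip}
  Suppose that the $K$ cells of an array $X$ are given in sorted order, together with a width $w$ and $k$ queries.
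  A query names a cell $p$ and $w$ consecutive columns, and asks for the nearest cell after (or before) $p$ in the order $\prec$
  that lies in these columns and holds the character $X[p]$.
  All queries can be answered in $O(K+k)$ time.
\end{lemma}
\begin{proof}
  Cut the columns into groups of $w$.
  Each query splits into one for a suffix of a group and one for a prefix of the next group.
  By one scan of the sorted order, we build for every group a sorted list of its cells and its queries.
  A query is placed just after (or before) the place where $p$ would be.
  We apply Theorem~\ref{theo:uf} to each list, first deleting the items that are queries.
  Then we delete the cells column by column from the left, and answer a suffix query when exactly its columns remain.
  The answer is the successor (or predecessor) of the query, provided that it holds $X[p]$.
  A second run from the right answers the prefix queries.
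\end{proof}

\begin{lemma}\label{lem:table}
  Given the cells of $P$ in sorted order, we can build in $O(M)$ time a table that, for any shift $s$,
  returns in $O(1)$ time either a witness for $s$ or the symbol $\bot$.
  It returns $\bot$ only if $s$ is a weak period.
\end{lemma}
\begin{proof}
  For $J = \pm[a..b]$, the $J$-links involve only the first $m_2-a$ and the last $m_2-a$ columns.
  We obtain the sorted cells of these columns by filtering the sorted cells used for the preceding band,
  and compute the links by Lemma~\ref{lem:strip} with $w = |J|$.
  By Lemma~\ref{lem:bands}, this takes $O(M)$ time over all $J$, there are $O(M)$ links, and the link arrays have $O(M)$ cells.
  Each link contributes to at most two entries.

  With one radix sort, we write all link arrays row by row into a string of length $O(M)$.
  Each entry appears as its offsets in increasing order, followed by a separator larger than all offsets.
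  We store where each entry starts and to which entry each symbol belongs, and apply Theorem~\ref{theo:lce}.
  One LCE query now compares two row segments that have the same number of entries.
  If they differ, it locates the first differing pair of entries,
  and the smaller of the two mismatching symbols is an offset that belongs to exactly one of them.

  We initialize the table with $\bot$ for all $s$ with $|s_i| < m_i$; other shifts have no witness and need no storage.
  Each link array, say of size $u \times v$, is then handled as in~\cite{AB98}.
  Fix $s_2$ with $|s_2| < v$, and let $H$ be the set of columns $j$ such that both $j$ and $j+s_2$ are columns of the array.
  Apply Theorem~\ref{theo:z} to the sequence of rows restricted to $H$ and the sequence of rows restricted to $H+s_2$.
  In $O(u)$ time this finds, for every $s_1 \in [0..u-1]$ such that $s = (s_1,s_2)$ is not a period, two differing row segments.
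  An LCE query and Lemma~\ref{lem:to_witness} turn them into witnesses for $s$ and $-s$, which we store.
  Shifts with $|s_1| \ge u$ or $|s_2| \ge v$ are periods trivially.

  The array costs $O(uv)$ time, and so the total is $O(M)$.
  A shift left with $\bot$ is a period of all link arrays, and Lemma~\ref{lem:weak} applies.
\end{proof}

For the text we need only one kind of link.
For $x \in [0..n_2-m_2]$, \emph{strip} $x$ consists of the columns $[x..x+m_2-1]$ of $T$.
The \emph{predecessor} (resp.\ \emph{successor}) of a cell in a strip is the nearest earlier (resp.\ later) cell of the strip, in the order $\prec$, with the same character.
A pair $(p,q)$ is an \emph{edge} if $p$ is the predecessor of $q$ in some strip that contains $q$.
The cells of a window $W_c$ are consecutive in strip $c_2$.
Hence the edges inside $W_c$ connect any two of its cells that hold the same character.

\begin{lemma}[cf.~\cite{ACD02,CHLT14}]\label{lem:edges}
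  There are $O(N)$ edges. In $O(N)$ time we can list them and count the distinct characters of every window.
\end{lemma}
\begin{proof}
  Suppose that $q$ lies in strips $x$ and $x+1$ and its predecessor changes between them.
  The later of the two predecessors (or the only one) lies in just one of the strips, hence in column $x$ or $x+m_2$,
  and $q$ is its successor in that strip.
  Thus only $O(n_1)$ cells enter, leave or change their predecessor at each step.
  After radix sorting the cells of $T$, one application of Lemma~\ref{lem:strip} finds all cells that may change, for all steps.
  A second application finds their new predecessors, together with those of the entering cells and of the cells of strip $0$.
  We obtain $O(N)$ records, each consisting of an edge and a maximal interval of strips in which it is present.

  The number of distinct characters in $W_c$ is $M$ minus the number of edges of strip $c_2$ whose two rows lie in $[c_1..c_1+m_1-1]$.
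  The positions for which a given record is counted form a rectangle, so prefix sums give all these numbers.
\end{proof}

\subsection{Comparing labels}
In this subsection we fix a frame $F$ with its $I$, $J$, $u$, $v$ and $D$.
We give two ways of comparing many labels at once without constructing them.
The first handles all cells for a single shift.

\begin{lemma}\label{lem:map}
  Let $X,Y \in \{P,T\}$, let $s$ be a shift, and let $R$ be a rectangle of size at most $2u \times 2v$
  such that $\lab_X(z)$ and $\lab_Y(z+s)$ are defined for all $z \in R$.
  We can find all $z \in R$ with $\lab_X(z) \ne \lab_Y(z+s)$ in $O(uv \lg^2 M)$ time.
\end{lemma}
\begin{proof}
  The labels differ at $z$ iff $z+F$ contains cells $p$ and $q$ such that
  \[
    X[p] < X[q] \text{ and } Y[p+s] \ge Y[q+s], \quad\text{or}\quad
    X[p] \ge X[q] \text{ and } Y[p+s] < Y[q+s].
  \]
  Build a two-dimensional range tree~\cite{Bentley80} on the $O(uv)$ points $(X[p],Y[p+s])$ for $p \in R+F$.
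  Its canonical subsets have total size $O(uv \lg^2 M)$.
  For each $q \in R+F$, the cells $p$ satisfying the condition form a union of $O(\lg^2 M)$ canonical subsets.
  For a canonical subset $G$, let $G'$ be the set of cells $q$ that use it.
  Then $\sum_G (|G|+|G'|) = O(uv \lg^2 M)$, and the set we seek is
  \[
    R \cap \bigcup_G \bigl( (G-F) \cap (G'-F) \bigr).
  \]

  We show that each term is a union of $O(|G|+|G'|)$ rectangles.
  Both $G-F$ and $G'-F$ are unions of rectangles of the one size $|I| \times |J|$, four for each element.
  Tile the plane with rectangles of this size, and ignore the tiles that miss $R$.
  The tiles cut each of our rectangles into at most four parts, and each part contains a corner of its tile.
  Consider a tile that receives $k \ge 1$ parts from $G$ and $G'$.
  The horizontal sides of these parts divide it into at most $k+1$ slabs.
  Within a slab, each of $G-F$ and $G'-F$ consists of a prefix and a suffix of the columns, so their intersection consists of $O(1)$ rectangles.
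  Every part touches the top or the bottom of the tile.
  Hence the lengths of all these prefixes and suffixes are found by taking running maxima in one upward and one downward scan.

  The scans take $O(k)$ time if the parts are ordered by their sides.
  A single radix sort by canonical subset, tile and row provides all these orders in linear time.
  Finally, prefix sums mark the union of the $O(uv \lg^2 M)$ rectangles in $R$.
\end{proof}

The second way handles many positions, as long as they lie on a short curve.
A \emph{short walk} is a sequence of positions in which consecutive ones differ by a unit vector,
with $O(u)$ vertical steps and $O(v)$ horizontal steps.
A \emph{filter} for a set of positions is a subset that keeps all of its op-occurrences and contains only $F$-occurrences.

\begin{lemma}\label{lem:walk}
  A filter for the positions of a short walk can be computed in $O(uv \lg M)$ time.
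\end{lemma}
\begin{proof}
  Let $U = D+F \subseteq \dom(P)$.
  We select the positions $c$ with $\cmp_T(c+p,c+q) = \cmp_P(p,q)$ for all $p,q \in U$; they form a filter.
  If $p^1,\dots,p^k$ are the sorted cells of a set, let its \emph{code} be the sequence of the pairs $(p^{i+1}-p^i, \cmp(p^i,p^{i+1}))$ for $1 \le i < k$.
  The code determines the sorted sequence up to translation, together with all ties.
  Hence $c$ is to be selected iff the code of $c+U$ in $T$ equals the code $\kappa$ of $U$ in $P$.
  We rename the symbols of $\kappa$ by sorting and prepare it for LCE queries.

  The set $U$ is a union of four rectangles of size at most $2u \times 2v$.
  A vertical step thus inserts and deletes $O(v)$ cells of $c+U$, and a horizontal step $O(u)$ cells, which makes $O(uv)$ updates in total.
  We keep the sorted cells in a balanced tree with subtree sizes.
  This translates each update into $O(1)$ edits of the code at known indices.

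  As in~\cite{ALLS07}, we store the current code as a sequence of pieces, each a single symbol or a substring of $\kappa$, in another balanced tree.
  Initially there are $O(uv)$ pieces, and an edit adds $O(1)$.
  To compare the code with $\kappa$, we check the pieces from left to right, each by one comparison or one LCE query, until a piece fails or the code ends.
  The successful pieces spell a prefix of $\kappa$, and we replace them by a single piece.
  A comparison that checks $j$ pieces lowers their number by at least $j-2$.
  The whole walk therefore needs $O(uv)$ tree operations of $O(\lg M)$ time each.
\end{proof}

\section{Matching algorithms}\label{sec:main}

\subsection{Parameterized matching}
Positions $c$ and $c'$ are \emph{consistent} if $c'-c$ is a weak period of $P$.
Equivalently,
\begin{equation}\label{eq:cons}
  \eq_P(p-c,q-c) = \eq_P(p-c',q-c')
\end{equation}
holds for every pair $p,q \in W_c \cap W_{c'}$ that tolerates $c'-c$.
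This relation retains the transitivity on which the dueling stage of~\cite{ABF94} is built.

\begin{lemma}\label{lem:trans}
  Let each coordinate of $c'$ lie (weakly) between those of $c$ and $c''$.
  If $c'$ is consistent with both $c$ and $c''$, then $c$ and $c''$ are consistent.
\end{lemma}
\begin{proof}
  We have $W_c \cap W_{c''} \subseteq W_{c'}$, and a pair that tolerates $c''-c$ also tolerates $c'-c$ and $c''-c'$.
  Apply~\eqref{eq:cons} twice.
\end{proof}

\begin{lemma}\label{lem:duel}
  Given the table of Lemma~\ref{lem:table}, we can compute in $O(N)$ time a set of pairwise consistent positions that contains all p-occurrences.
\end{lemma}
\begin{proof}
  To \emph{confront} two positions is to look up their difference in the table.
  If the answer is $\bot$, they are consistent.
  Otherwise a duel eliminates one of them.
  Initially all positions are alive.

  First we scan each column downward with a stack.
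  A new position is confronted with the top of the stack until it is eliminated, the stack is empty, or the answer is $\bot$.
  If it survives, it is pushed.
  Neighbors on the stack are consistent, so by Lemma~\ref{lem:trans} the survivors of a column are pairwise consistent.

  Next we process the columns from left to right, keeping for every row a stack of its survivors in the columns already processed.
  For column $j$, we go through the rows $i = 0,1,\dots$ in order.
  We confront the rightmost survivor on the stack of row $i$ with the topmost survivor of column $j$ whose row is at least $i$.
  We repeat this until one of the two does not exist or the answer is $\bot$.
  After the last row, the survivors of column $j$ are pushed on their stacks.

  We claim that after column $j$, any survivors $c$ and $c'$ with $c_1 \le c'_1$ and $c_2 \le c'_2 \le j$ are consistent.
  By induction and the first stage, we may assume $c_2 < c'_2 = j$.
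  Both positions stayed alive while row $c_1$ was handled for column $j$.
  That step therefore ended with the answer $\bot$ for some $e$ in row $c_1$ and some $e'$ in column $j$.
  The sequence $c,e,e',c'$ is non-decreasing in both coordinates.
  Here $c$ and $e$ are consistent by induction, and $e'$ and $c'$ are consistent by the first stage.
  Lemma~\ref{lem:trans} proves the claim.

  A second such pass, with the order of rows reversed, takes care of the remaining pairs.
  Each confrontation eliminates a position or advances a scan, so there are $O(N)$ of them.
\end{proof}

We are ready for our first main result.

\begin{theorem}\label{theo:p}
  For a two-dimensional text of $N$ cells and a rectangular pattern over a polynomially bounded integer alphabet,
  all p-occurrences can be computed deterministically in $O(N)$ time.
\end{theorem}
\begin{proof}
  We radix sort the cells of $P$ in $O(N)$ time and apply Lemmas~\ref{lem:table}, \ref{lem:edges} and~\ref{lem:duel}.
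  We also apply Theorem~\ref{theo:rmq} to the array that is $0$ at the survivors and $1$ at the other positions.
  It returns a survivor in any rectangle that has one.

  Consider an edge $(p,q)$, and let $\ell_i = m_i - |p_i-q_i|$.
  The positions whose windows contain both $p$ and $q$ form a rectangle, possibly empty, of size at most $\ell_1 \times \ell_2$.
  Cut it into at most $16$ rectangles of size at most $(\lfloor \ell_1/4 \rfloor+1) \times (\lfloor \ell_2/4 \rfloor+1)$.
  The edge tolerates the difference of any two positions in the same part.
  By~\eqref{eq:cons}, all survivors $c$ in that part have the same value of $\eq_P(p-c,q-c)$.
  We evaluate it for one survivor, if there is any, and mark the part if it is false.
  Over all edges this produces $O(N)$ marked rectangles, and prefix sums find their union.

  A survivor $c$ is unmarked iff $P[p-c] = P[q-c]$ for every edge $(p,q)$ inside $W_c$.
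  These edges join only equal characters and connect all occurrences of each character in $W_c$.
  So $c$ is unmarked iff $T[c+z] \mapsto P[z]$ is a well-defined map from the characters of $W_c$ onto the characters of $P$.
  Such a map is a bijection iff the two sets have the same size, which we know from Lemma~\ref{lem:edges}.
  We report the unmarked survivors for which the sizes agree.
\end{proof}

\subsection{Order-preserving matching}
Fix a frame $F$, and write $Q = \lab_P$ and $S = \lab_T$.
Our goal is a filter for the set of all positions.
We translate $F$ so that $D = [-\lfloor u/2 \rfloor..\lceil u/2 \rceil-1] \times [-\lfloor v/2 \rfloor..\lceil v/2 \rceil-1]$, and define
\[
  \|z\| = \max(|z_1|/u,\ |z_2|/v), \qquad \ball(r) = \{ z \in \Z^2 : \|z\| \le r \},
\]
\[
  \eps = 1/128, \qquad \eta = \eps/(1+\lceil \lg (uv) \rceil).
\]
Observe that $\ball(r) \subseteq D$ for $r < 1/2$.

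A \emph{sample} is a set of pairs $(x+f,x+f')$ with $x \in \ball(1/3)$ and $f,f' \in F$.
A position $c$ \emph{passes} the sample if $\cmp_T(c+p,c+q) = \cmp_P(p,q)$ for all its pairs $(p,q)$.
A shift $s \in \ball(\eps)$ \emph{passes} it if $\cmp_P(s+p,s+q) = \cmp_P(p,q)$ for all its pairs.
Every $F$-occurrence passes.
Moreover, if $c^*$ is an $F$-occurrence and $c$ is a position with $\|c-c^*\| \le \eps$,
then $S(c+x) = Q(x+c-c^*)$ for all $x \in \ball(1/3)$, and therefore
\begin{equation}\label{eq:pass}
  \text{the position $c$ passes} \iff \text{the shift $c-c^*$ passes.}
\end{equation}

The next lemma is a variant of deterministic sampling~\cite{Vishkin91} that examines only $O(\lg M)$ shifts in full.

\begin{lemma}\label{lem:sample}
  In $O(uv \lg^3 M)$ time we can compute a sample of at most $\lg (uv)$ pairs and a subgroup $\Lambda$ of $\Z^2$ with the following properties.
  \begin{enumerate}
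    \item $\Lambda$ is generated by vectors $s \in \ball(\eta)$ that satisfy $Q(x) = Q(x+s)$ for all $x \in \ball(1/4)$.
    \item Every shift in $\ball(\eta)$ that passes the sample belongs to $\Lambda$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We maintain $\Lambda$, a point $z \in \ball(\eps)$, and a set of triples $(y,f,f')$ with $\|y\| \le 1/4+\eps$.
  Each triple defines the function $z' \mapsto \cmp_P(z'+y+f,z'+y+f')$ on $\ball(\eps)$.
  Let $Z$ be the set of points of $\ball(\eps)$ at which all these functions take the same values as at $z$.
  We start with $\Lambda = \{0\}$, $z = 0$ and no triples.

  As long as some $z' \in Z$ has $s = z'-z \in \ball(\eta) \setminus \Lambda$,
  we compare $Q(x)$ with $Q(x+s)$ for all $x \in \ball(1/4)$ by Lemma~\ref{lem:map}. There are two cases.
  \begin{enumerate}
    \item If they always agree, we add $s$ to the generators of $\Lambda$.
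    \item If they differ at $x$, we find $f,f' \in F$ on which the two labels differ,
      by sorting $x+F$ and checking consecutive cells.
      We add the triple $(x-z,f,f')$, whose function separates $z$ from $z'$.
      Of these two points, we take as the new $z$ one whose value is shared by at most half of $Z$.
  \end{enumerate}
  The second case at least halves $|Z|$, which starts at $|\ball(\eps)| \le uv$.
  It therefore occurs at most $\lg (uv)$ times, and $\|z\| \le \eta \lg (uv) \le \eps-\eta$ holds throughout.
  The first case raises the rank of $\Lambda$, or at least halves the length of its basis vector (in rank one) or its determinant (in rank two).
  These quantities lie between $1$ and $O(uv)$, so this case occurs $O(\lg M)$ times.
  With a basis of $\Lambda$ in Hermite normal form, a membership test takes $O(1)$ time, and each round takes $O(uv \lg^2 M)$ time.

  At the end we output the pairs $(z+y+f,z+y+f')$.
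  They form a sample because $\|z+y\| \le 1/4+2\eps < 1/3$.
  If $s \in \ball(\eta)$ passes, then $z+s \in Z$, and $s \in \Lambda$ because the loop has stopped.
\end{proof}

Suppose for the moment that $\Lambda$ has rank two, and take two independent generators from Lemma~\ref{lem:sample}.
Rounding coordinates with respect to them maps any point of $\mathbb{R}^2$ to a point of $\Lambda$ at distance at most $\eta$.
In this way we choose $\varphi,\psi \in \Lambda$ within distance $\eta$ of $(2\eta u,2\eta v)$ and $(2\eta u,-2\eta v)$, respectively.

\begin{lemma}\label{lem:lattice}
  If $\Lambda$ has rank two, then the following hold.
  \begin{enumerate}
    \item $Q(z) = Q(z+t)$ for all $z \in \ball(3\eps)$ and $t \in \Lambda \cap \ball(6\eps)$.
    \item Every $z \in D$ is joined to a point of $\ball(3\eps)$ by a path in $D$ with steps $\pm\varphi$ and $\pm\psi$.
  \end{enumerate}
\end{lemma}
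\begin{proof}
  Write $t$ as a sum of generators and their negatives.
  Together with $-t$, these vectors sum to zero and have norm at most $6\eps$.
  By Theorem~\ref{theo:steinitz} they have an order whose partial sums have norm at most $12\eps$.
  Rotate this order cyclically so that $-t$ comes last.
  Each new partial sum is a difference of two old ones and has norm at most $24\eps$.
  We obtain a path from $z$ to $z+t$ inside $\ball(27\eps) \subseteq \ball(1/4)$, and each of its steps preserves $Q$ by Lemma~\ref{lem:sample}.

  For the second claim, measure rows in units of $u$ and columns in units of $v$.
  The vectors $\pm\varphi,\pm\psi$ realize all four sign patterns, and their coordinates have absolute values in $[\eta,3\eta]$.
  From $z$, take the step whose signs are opposite to those of $z$, choosing freely at a zero coordinate.
  Each new coordinate lies between $0$ and the old one or has absolute value at most $3\eta$, so we stay in $D$.
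  An absolute value $r$ becomes at most $\max(r-\eta,3\eta)$.
  Repeating this, we reach $\ball(3\eta)$.
\end{proof}

We partition the positions into \emph{blocks}, which are rectangles of size at most $(\lfloor \eps u \rfloor+1) \times (\lfloor \eps v \rfloor+1)$.
Since $u \le n_1$ and $v \le n_2$, we need $O(N/(uv))$ blocks.
Two positions in the same block are at distance at most $\eps$.

\begin{lemma}\label{lem:block}
  Given the output of Lemma~\ref{lem:sample}, a filter for a block $\blk$ can be computed in $O(uv \lg^2 M)$ time.
\end{lemma}
\begin{proof}
  We first find the passing positions of $\blk$ in $O(uv \lg M)$ time.
  If $\Lambda$ has rank two, then for $\tau \in \{\varphi,\psi\}$ we consider the rectangle $D_\tau = D \cap (D-\tau)$, which contains $\ball(\eps)$.
  A \emph{$\tau$-defect of $Q$} is a point $z \in D_\tau$ with $Q(z) \ne Q(z+\tau)$.
  A \emph{$\tau$-defect of $S$} is a point $y \in \blk + D_\tau$ with $S(y) \ne S(y+\tau)$.
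  We find all defects by Lemma~\ref{lem:map} and compute prefix sums over them.
  There are three cases.

  \begin{enumerate}
    \item \emph{$\Lambda$ has rank at most one.}
      Cut $\blk$ into a grid of $O(1/\eta) \times O(1/\eta)$ sub-blocks of size at most $(\lfloor \eta u \rfloor+1) \times (\lfloor \eta v \rfloor+1)$.
      A sub-block without a passing position has no $F$-occurrence.
      If it has a passing position $c$, then by~\eqref{eq:pass} and Lemma~\ref{lem:sample} all of its $F$-occurrences lie in $c+\Lambda$.
      The points of $c+\Lambda$ in the sub-block are collinear, so a monotone path visits them all.

      Concatenate these paths along one row of sub-blocks.
      For each sub-block, including the move to the next one, we spend at most $2\eta u$ vertical steps
      and a number of horizontal steps proportional to its width.
      The result is a short walk.
      Thus $O(1/\eta) = O(\lg M)$ short walks in $\blk$ cover all $F$-occurrences of $\blk$, and we apply Lemma~\ref{lem:walk} to each of them.

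    \item \emph{$\Lambda$ has rank two, and $Q$ has a $\tau$-defect for some $\tau$.}
      Fix this $\tau$, and let $z^*$ be a $\tau$-defect of $Q$ of minimum norm $\rho$.
      Lemma~\ref{lem:lattice} gives $\rho > 3\eps$.
      Fix also a position $o \in \blk$.
      A $\tau$-defect $y'$ of $S$ \emph{hides} a $\tau$-defect $y$ if, for both $i$, we have $o_i \le y'_i < y_i$ or $y_i < y'_i \le o_i$.
      Prefix sums tell in $O(1)$ time whether a defect is hidden.

      If $c \in \blk$ is an $F$-occurrence, then $y = c+z^*$ is a $\tau$-defect of $S$. We claim that it is not hidden.
      Suppose that $y'$ hides it.
      Each coordinate of $y'-c$ lies between that of $o-c$ (inclusive) and that of $z^*$ (exclusive).
      Both $o-c$ and $z^*$ belong to the rectangle $D_\tau$, so $y'-c$ does too.
      As $c$ is an $F$-occurrence, $y'-c$ is then a $\tau$-defect of $Q$.
      But $\|o-c\| \le \eps < \rho$ implies $\|y'-c\| < \rho$, contrary to the choice of $z^*$.

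      In each of the four closed quadrants around $o$, list the unhidden defects by increasing $|y_1-o_1|$, breaking ties by decreasing $|y_2-o_2|$.
      Along this list $|y_2-o_2|$ never increases, since otherwise a defect would hide the next one.
      Hence a monotone path in $\blk$ visits all corresponding points $y-z^*$ that lie in $\blk$.
      We apply Lemma~\ref{lem:walk} to these four short walks.

    \item \emph{$\Lambda$ has rank two, and $Q$ has no defect.}
      Then
      \begin{equation}\label{eq:periodic}
        Q(z) = Q(z') \quad \text{for all } z,z' \in D \text{ with } z-z' \in \Lambda.
      \end{equation}
      Indeed, the second part of Lemma~\ref{lem:lattice} moves both points into $\ball(3\eps)$ without changing their labels or their cosets,
      and then the first part applies.

      Let $C$ be the set of passing positions $c \in \blk$ such that, for both $\tau$, the rectangle $c+D_\tau$ contains no $\tau$-defect of $S$.
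      Every $F$-occurrence in $\blk$ belongs to $C$.
      We claim that if $\blk$ contains an $F$-occurrence $c^*$, then every $c \in C$ is an $F$-occurrence.

      The shift $s = c-c^*$ passes by~\eqref{eq:pass}.
      Write $s = t+s'$ with $t \in \Lambda$ and $s' \in \ball(\eta)$.
      By~\eqref{eq:periodic}, $Q(x+s') = Q(x+s)$ for all $x \in \ball(1/3)$, so $s'$ passes too.
      Lemma~\ref{lem:sample} gives $s' \in \Lambda$, and hence $s \in \Lambda$.
      For $z \in \ball(3\eps)$ we get
      \[
        S(c+z) = S(c^*+z+s) = Q(z+s) = Q(z).
      \]
      Neither $S(c+z)$ nor $Q(z)$ changes when $z$ takes a step $\pm\varphi$ or $\pm\psi$ within $D$.
      By Lemma~\ref{lem:lattice}, the equality $S(c+z) = Q(z)$ extends to all of $D$, which proves the claim.

      If $C$ is not empty, we check one of its elements by Lemma~\ref{lem:map}.
      We return $C$ if that element is an $F$-occurrence, and the empty set otherwise.
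  \end{enumerate}
  Each case takes $O(uv \lg^2 M)$ time.
\end{proof}

Combining the frames gives our second main result.

\begin{theorem}\label{theo:op}
  For a two-dimensional text of $N$ cells and a rectangular pattern of $M$ cells,
  all op-occurrences can be computed deterministically in $O(N \lg^4 M)$ time.
\end{theorem}
\begin{proof}
  We apply Lemma~\ref{lem:sample} to every frame.
  Since the values $uv$ sum to $O(M)$, this takes $O(M \lg^3 M)$ time in total.
  For one frame, Lemma~\ref{lem:block} applied to its $O(N/(uv))$ blocks gives a filter for all positions in $O(N \lg^2 M)$ time.
  There are $O(\lg^2 M)$ frames.
  By Lemma~\ref{lem:frames}, the intersection of their filters is exactly the set of op-occurrences.
\end{proof}

\section{Conclusions and future work}
We introduced two encodings whose entries depend only on small boxes grouped by slack.
They give an optimal deterministic algorithm for two-dimensional p-matching and a near-linear one for two-dimensional op-matching.
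We do not know whether op-matching can also be solved in linear time.
Two of our four logarithmic factors come from the number of frames, and the other two from the time spent on a block.
Higher dimensions also remain open.
Lemma~\ref{lem:frames} extends to any fixed dimension, but the unhidden defects in Lemma~\ref{lem:block} may then fill a surface, which a few short walks cannot cover.

\end{document}
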